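\documentclass{article}
\usepackage{amsmath,amssymb}
\def\no{\noindent}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\z{\zeta}
\def\s{\sigma}
\def\om{\omega}
\def\eps{\epsilon}
\def\bu{{\bf u}}
\def\one{{\bf 1}}
\def\E{\mathbb{E}}
\def\Tr{{\rm Tr}\,}
\def\cN{{\cal N}}
\def\cG{{\cal G}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}

\begin{document}
\title{Phase Diagram of a Bose Gas with Many Colors\\ in an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\no
Abstract:

\no
The hard-core Bose gas with $N$ colors has an effective action whose minima were
expected to describe an empty phase, a Bose-Einstein condensate and a Mott
insulator. The global minimum of this action is determined exactly. It gives a
direct first-order transition from the empty to the full lattice at $N=\infty$.
For large but finite $N$ and every tunneling rate $0<J<6/7$, a convergent
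expansion proves that there is an intermediate phase in the thermodynamic limit.
This phase is a checkerboard solid with density exactly $1/2$ and without
off-diagonal long-range order. Its boundaries are obtained to order $1/N$.

\section{\bf Introduction}

This paper deals with the $N$ color bosons (NCB), a model of strongly
interacting atoms in a three-dimensional optical lattice. The main result of
Ziegler's study \cite{ziegler} is their description by a real matrix field
$\bu=\bu_\parallel+\bu_\perp$ with weight $e^{-NS}$, where
\beq
S={1\over\z(1-J)}\Tr(\bu_\parallel\bu_\parallel^T)
+{6\over\z J}\Tr(\bu_\perp\bu_\perp^T)-2\log|\det(\one+\bu)| .
\label{action}
\eeq
Here $\z$ is the fugacity and $0<J<1$ the tunneling rate. In Ref.~\cite{ziegler}
the action was evaluated for uniform fields with $\bu_\perp=0$. This gave an
empty phase and a Mott insulator, separated at $\z=1/(1-J)$. A Bose-Einstein
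condensate (BEC) with $\bu_\perp\ne0$ was anticipated between them but was not
constructed. Later work treated related models in saddle-point (SP)
approximation \cite{moseley,review}. Apparently neither the global minimum of
$S$ nor the phases of the NCB at large finite $N$ have been determined.

Both problems are treated here, and the phase diagram differs from the expected
one. At $N=\infty$ the density jumps from 0 to 1. For $J<6/7$ the jump is at
$\z=e/(1-J)$, where all arrangements of full and empty sites are degenerate.
Fluctuations of $\bu_\perp$ lift this degeneracy through a repulsion between
neighboring full sites. They create a checkerboard solid between the fugacities
\beq
\z_+={2N\over(1-J)[(2N-1)!!]^{1/N}},\qquad
\z_-=\z_+(1-\eps^2)^{3/N},\qquad \eps={J\over6(1-J)} .
\label{zpm}
\eeq
The precise statements are Theorem 1 in Sec.~3 and Theorem 2 in Sec.~5.

Several ideas come from other models. Rokhsar \cite{rokhsar} found global minima
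of large-$N$ bond-field theories from spectral inequalities, and Read and
Sachdev \cite{read} used $1/N$ corrections to select among such minima. In the
attractive $SU(N)$ Hubbard model, perturbation theory in the hopping shows that
full sites repel each other and favor a density wave \cite{zhao,titvinidze}.
Rigorous theories of order induced by quantum fluctuations exist for small
hopping \cite{datta,ueltschi}, whereas $\eps$ may be arbitrarily close to 1
here. The separation of small and large fields at large finite $N$ was used for
the Gross-Neveu model in Ref.~\cite{kopper}, and long-range order in lattice
versions of that model was proved recently \cite{fabbri}. The last step below is
the Pirogov-Sinai method in the form of Refs.~\cite{zahradnik,borgs}. The
outcome contrasts with the one-component hard-core Bose gas, which condenses at
half filling \cite{kennedy} and becomes an insulator in a strong staggered
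potential \cite{aizenman}.

\section{\bf Fermion Representation of the NCB}

The lattice has $\cN=L^3$ sites $r$, and time takes the values $t=1,...,\beta$.
All boundary conditions are periodic, and $L,\beta\ge4$ are even. For a point
$x=(r,t)$ let $x^\pm=(r,t\pm1)$. Seven {\it links} start at $x$. The
{\it vertical} link leads to $x^+$ and has $w=1-J$. The six {\it oblique} links
lead to $(r',t+1)$, with $r'$ a nearest neighbor of $r$, and have $w=J/6$. The
matrix $\bu$ has one element for each link. The vertical ones form
$\bu_\parallel$ and the oblique ones $\bu_\perp$. Eq.~(\ref{action}) is taken as
the definition of the model, so that the normalized partition function is
\beq
Z=\E\det(\one+\bu)^M,\qquad M=2N .
\label{part}
\eeq
$\E$ is the average over independent Gaussian link variables with zero mean and
variance $\z w/M$.

Let $U_t$ be the $\cN\times\cN$ block of $\bu$ that leads from $t$ to $t+1$. Let
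$\Gamma(U)$ be the action of $U$ on the fermion Fock space, i.e., the matrix of
all minors of $U$. In terms of the singular values $s_1\ge s_2\ge...$ its
operator norm is given by
\beq
\log\|\Gamma(U)\|^2=\sum_i\log_+s_i(U)^2,\qquad \log_+=\max(\log,0).
\label{norm}
\eeq
The determinant $\det(\one+\bu)=\det(\one-U_1\cdots U_\beta)$ is the trace of
$\Gamma(-U_1)\Gamma(U_2)\cdots\Gamma(U_\beta)$. The matrices $U$, $-U$ and $U^T$
have the same distribution. Therefore
\[
Z=\Tr T^\beta,\qquad T=\E\,\Gamma(U)^{\otimes M}=T^T ,
\]
and $T^\beta/Z$ defines a positive state $\langle...\rangle$ of $M$ fermion
species $c_{r\alpha}$. A boson is a pair of fermions.

Let $\hat n_r\in[0,1]$ be the fermion number at $r$ divided by $M$, and
$\hat n=\cN^{-1}\sum_r\hat n_r$. $T$ commutes with $\hat n$ and depends on $\z$
only through the factor $\z^{N\cN\hat n}$. Thus the pressure $p$ is convex in
$\log\z$, and its derivative is the density of bosons per color:
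\[
p={\log Z\over N\beta\cN},\qquad
n=\langle\hat n\rangle={\partial p\over\partial\log\z}.
\]
Off-diagonal order is measured for $r\ne r'$ and $k=1,...,N$ by
\beq
G_k(r,r')=\Big\langle\prod_{\alpha=1}^{2k}c^\dagger_{r\alpha}c_{r'\alpha}
\Big\rangle={1\over Z}\E\big[\det(\one+\bu)^{M-2k}\Delta_{x,x'}^{2k}\big].
\label{odlro}
\eeq
Here $\Delta_{x,x'}$ is the minor of $\one+\bu$ without row $x=(r,t)$ and column
$x'=(r',t)$. $G_1$ is the correlation of single bosons and $G_N$ that of full
sites.

\section{\bf $N\to\infty$ Limit}

\subsection{Minimum of the Action}

Let $w_*=\max(1-J,J/6)$, and define $\bar s_i$ by
$\bar s_i^\beta=\prod_ts_i(U_t)$. Let $\lambda_i$ be the eigenvalues of
$U_1\cdots U_\beta$ in order of decreasing modulus. The inequalities of Weyl and
Horn state that $\prod_{i\le k}|\lambda_i|\le\prod_{i\le k}\bar s_i^\beta$ for
all $k$, and they imply $\prod_i(1+|\lambda_i|)\le\prod_i(1+\bar s_i^\beta)$
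(\cite{horn}, Sec.~3.3). Moreover, $\sum_ts_i(U_t)^2\ge\beta\bar s_i^2$. For
every field this gives
\beq
S\ge\cN\min_{s\ge0}\Big[{\beta s^2\over\z w_*}-2\log(1+s^\beta)\Big]
+\sum_{\rm links}\Big({1\over\z w}-{1\over\z w_*}\Big)u^2 .
\label{lower}
\eeq
The first term is attained by $-U_1=U_2=...=U_\beta=sP$. For $J\le6/7$ the
matrix $P$ is the unit matrix. For $J>6/7$ it is a permutation that exchanges
neighboring sites in pairs.

\subsection{Bounds for the Pressure}

The vacuum and the full lattice are eigenvectors of $T$, with eigenvalues 1 and
$\E(\det U)^M$. Averaging $\det U$ over the elements outside the support of $P$
leaves, up to a sign, the product of the remaining ones. Jensen's inequality and
$(2N-1)!!\ge(2N/e)^N$ then give $\E(\det U)^M\ge(\z w_*/e)^{N\cN}$. Hence
$p\ge\log_+(\z w_*/e)$.

For an upper bound let $\psi(y)=y/e$ for $y\le e$ and $\psi(y)=\log y$ for
$y\ge e$. This function is concave, and for every $b>0$
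\[
\log_+y\le\psi(y)\le y/b+\log_+(b/e).
\]
With Eq.~(\ref{norm}) it follows that
$\log\|\Gamma(U)\|^2\le\Tr(UU^T)/b+\cN\log_+(b/e)$. For $b=\z w_*/(1-1/N)$ each
of the $7\cN$ Gaussian integrals $\E e^{Nu^2/b}$ is at most $\sqrt N$. Thus
\[
\|T\|\le\E\|\Gamma(U)\|^M\le\big(N^{7/2}e^{N\log_+(b/e)}\big)^\cN .
\]
Finally, $Z\le2^{M\cN}\|T\|^\beta$, and $-N\log(1-1/N)<2$ for $N\ge2$.

\subsection{\bf Results for $N\to\infty$}

\no
{\bf Theorem 1.} {\it The minimum of $S$ is the first term in
Eq.~(\ref{lower}). Every global minimizer has $\bu_\perp=0$ if $J<6/7$ and
$\bu_\parallel=0$ if $J>6/7$. For all $N\ge2$, $L$, $\beta$, $J$ and $\z$, with
$\eta=(4\log N+2)/N+2/\beta$,}
\[
0\le p-\log_+{\z w_*\over e}\le\eta,\qquad
|n-\Theta(\z w_*-e)|\le{\eta\over|\log(\z w_*/e)|}\quad(\z w_*\ne e).
\]

\no
The last inequality follows from the first by convexity: $n$ is compared with
the slope of the chord of $p$ between $\log\z$ and $\log(e/w_*)$.

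The bounds are uniform in the volume, so the order of the limits
$N,\beta,L\to\infty$ does not matter. There is a single transition, at
$\z=e/w_*$, and no phase of intermediate density. The value $\z=1/(1-J)$ of
Ref.~\cite{ziegler} is the point where the non-trivial uniform SP first appears.
Its action per point, $1-\log[\z(1-J)]$, is still positive there. Minima with
$\bu_\perp\ne0$ require $J\ge6/7$, and for $\z>e/w_*$ they describe a full
lattice.

\section{\bf Random-Walk Representation at Finite $N$}

From now on $0<J<6/7$ is fixed, so that $\eps<1$, and $N$ is large. Positive
constants $C,c$ depend only on $J$. The vertical link variables are called
$D_x=u_{x,x^+}$, and
\[
a^2=\z(1-J),\qquad h=-\tfrac12\log(1-\eps^2),\qquad
e^\mu=\E D_x^M=(\z/\z_+)^N .
\]
The fugacities $\z_-$ and $\z_+$ correspond to $\mu=-6h$ and $\mu=0$. It is
assumed that $\mu$ has a distance of at least $N^{-1/50}$ from these two values.
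Until the end of Sec.~5 it is also assumed that $|\mu|\le6h+1$, which implies
$a^2=e+O(1/N)$. Two scales are needed:
\[
\delta=N^{-2/5},\qquad \ell=2\lceil N^{1/40}\rceil .
\]
They satisfy $\ell^4N\delta^3\ll1$ and $\ell^4\ll N\delta^2=N^{1/5}$. Zero
temperature and infinite volume are approached with $\beta=L\ge M$, where $L$ is
a multiple of $\ell$. Distances are measured in the maximum norm.

\subsection{Good and Bad Cubes}

Space-time is divided into cubes of side $\ell$. A cube is {\it good}, with the
time-independent {\it pattern} $\nu_r\in\{0,1\}$, if

\no
(i) $|u|\le\delta$ for each oblique link with an end within distance 1 of the
cube, and

\no
(ii) $\big||u|-a\nu_r\big|\le\delta$ for each vertical link with an end $(r,t)$
in the cube.

\no
Otherwise it is {\it bad}. Good cubes that follow each other in time share
vertical links and therefore have the same pattern.

Let $d(u)$ be the distance of $|u|$ from $\{0,a\}$. A point is a {\it jump} if
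the moduli of its two vertical links are within $\delta$ of different elements
of $\{0,a\}$. Every bad cube has a {\it witness}: an oblique link violating (i),
a vertical link with $d(u)>\delta$, or a jump.

The average (\ref{part}) is split according to the list $\om$ of all bad cubes
and all patterns. For fixed $\om$ let $\cG$ and $\cB$ be the sets of points in
good and bad cubes, and let $K=\one+\bu$. For $x\in\cG$ put $\pi(x)=x$ if
$\nu_x=0$ and $\pi(x)=x^+$ if $\nu_x=1$. This map is injective and selects the
largest element of row $x$ of $K$. Let $\cB'$ be the complement of $\pi(\cG)$.
Its points lie in $\cB$ or one time step after $\cB$. On $\cG$ one defines
\[
A_{x,y}=-K_{x,\pi(y)}/K_{x,\pi(x)}\quad(x\ne y),\qquad A_{x,x}=0 .
\]
Elimination of the rows $\cG$ and the columns $\pi(\cG)$ gives
\beq
\det K=\pm\det K_0\,\det(\one-A)\,\det B,
\label{schur}
\eeq
\[
K_0={\rm diag}(K_{x,\pi(x)}),\qquad
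B=K_{\cB,\cB'}-K_{\cB,\pi(\cG)}(\one-A)^{-1}K_0^{-1}K_{\cG,\cB'} .
\]

The elements of $A$ are the steps of a walk in $\cG$. A {\it backward} step
leads from a full point $x$ to $x^-$ and has weight $-1/D_x$. A {\it small} step
uses a link from $(r,t)$ to $(r',t+1)$ and has modulus at most $\delta$. It ends
at $(r',t+1)$ if $r'$ is empty and at $(r',t)$ if $r'$ is full. Since
$e^{-1/2}<2/3$,
\beq
\sum_y|A_{x,y}|\le2/3 .
\label{rowsum}
\eeq
Thus $\log\det(\one-A)=-\sum_m\Tr A^m/m$ is an absolutely convergent sum over
closed walks. Likewise $B-K_{\cB,\cB'}$ is a sum over open walks. Their first
and last factors are bounded because of (i) and (ii).

\subsection{Effective Interaction of Full Sites}

A closed walk of length at most $\ell$ cannot wind around the torus. Hence at
least half of its steps are small. Such walks with a given starting point and
three or more small steps have total absolute weight $O(\delta^3)$. Longer walks
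are controlled by Eq.~(\ref{rowsum}). Only two kinds of closed walks remain,
both on a bond $r,r'$:
\[
\begin{array}{ll}
(r,t)\to(r',t)\to(r,t) & \mbox{if }\nu_r=\nu_{r'}=1,\\
(r,t)\to(r',t+1)\to(r,t+1)\to(r,t) & \mbox{if }\nu_r=1,\ \nu_{r'}=0 .
\end{array}
\]
Each uses two oblique links $u,u'$, called a {\it pair}. No link belongs to two
pairs. A pair contributes $\pm Muu'/(DD')$ to $M\log\det(\one-A)$, where $D,D'$
are vertical links at full sites. In terms of the standard Gaussian variables
$\xi=u\sqrt{M/\eps a^2}$ this is $\pm\eps\xi\xi'+O(N\delta^3)$, where the sign
includes that of $DD'$. Altogether
\beq
M\log\det(\one-A)=Q+\sum_j\theta_j,\qquad Q=\sum_{\rm pairs}\pm\eps\xi\xi' .
\label{loops}
\eeq
Each remainder $\theta_j$ belongs to a closed walk with a starting point. Let
$X_j$ be the set of cubes it visits. A walk of length $m$ visits at most
$16(1+m/\ell)$ cubes. For any fixed $R>2$, any cube $b$ and sufficiently large
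$N$ it follows that
\beq
\sum_{j\ {\rm starts\ in}\ b}|\theta_j|R^{|X_j|}
\le C_R\,\ell^4N(\delta^3+e^{-c\ell})\le1 .
\label{rest}
\eeq

The leading weight $(\det K_0)^Me^Q$ can be integrated under the conditions (i)
and (ii). After the sign of each pair is absorbed in one of its variables, this
weight is a product over single links and disjoint pairs. A vertical link gives
$z_\nu$, and a bond gives $g_{\nu\nu'}$ in each time step:
\[
z_\nu=\E\big[D^{M\nu};\,\big||D|-a\nu\big|\le\delta\big],\qquad
g_{\nu\nu'}=\E\big[e^{\max(\nu,\nu')\eps\xi\xi'};\,|u|,|u'|\le\delta\big].
\]
The function $D^Me^{-ND^2/a^2}$ has its maxima at $\pm a$, and
$\E e^{\eps\xi\xi'}=e^h$ for $\eps<1$. The restrictions therefore remove only
Gaussian tails. If $z_\nu$ is shared among the six bonds of a site, each bond
has the weight $e^\phi$ per time step, with
\beq
\phi(\nu,\nu')={\mu\over6}(\nu+\nu')+h(\nu+\nu'-\nu\nu')+O(e^{-cN^{1/5}}).
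\label{phi}
\eeq
This is a lattice gas with nearest-neighbor repulsion $h$. The maximum $\phi_*$
of $\phi$ is attained on all bonds by the following {\it ground patterns}, of
density $n_*$:
\[
\begin{array}{lll}
\mu<-6h: & \mbox{the empty lattice}, & n_*=0,\\
-6h<\mu<0: & \mbox{the two checkerboards}, & n_*=1/2,\\
\mu>0: & \mbox{the full lattice}, & n_*=1.
\end{array}
\]
A bond between good points is {\it frustrated} if $\phi<\phi_*$. In that case
$\phi_*-\phi\ge N^{-1/50}/7$. It remains to show that the terms left out of
Eq.~(\ref{phi}) do not change the phases, however large the volume is.

\subsection{Expansion of the Remaining Walks}

Let $n_b$ be the number of bad cubes and $W$ the set of points within distance
$\ell/2$ of $\cB$, so that $|W|\le16\ell^4n_b$. Let $K^W$ be the submatrix of
$K$ with rows $W$ and columns $\cB'\cup\pi(W\cap\cG)$. In this submatrix the
links of a pair are set to zero unless its closed walk lies in $W$.
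Eqs.~(\ref{schur}) and (\ref{loops}), applied to $K^W$, define $A^W$, $B^W$ and
$Q^W$. The difference $B-B^W$ consists of open walks that reach the border of
$W$. They have more than $\ell/3$ steps.

A complex parameter $\s_b$ is now assigned to each cube, and
$\s^X=\prod_{b\in X}\s_b$. Each walk of $B-B^W$ is multiplied by $\s^X$, where
$X$ is the set of cubes it visits. The resulting matrix $V(\s)$ satisfies, by
Eq.~(\ref{rowsum}),
\beq
\sum_{x'}|V_{x,x'}(\s)|\le C_Re^{-c\ell}\qquad(|\s_b|\le R).
\label{vbound}
\eeq
The function
\beq
F(\s)=(\det K_0)^M\exp\Big(Q+\sum_j\s^{X_j}\theta_j\Big)
\det\big(B^W+V(\s)\big)^M
\label{F}
\eeq
is analytic and equals $(\det K)^M$ if all $\s_b=1$. For a set $Y$ of cubes, let
$F_Y$ be obtained by setting $\s_b=0$ outside $Y$ and taking the difference
between $\s_b=1$ and $\s_b=0$ for each $b\in Y$. Then
\[
Z=\sum_{\om,Y}Z(\om,Y),\qquad Z(\om,Y)=\E[F_Y;\om].
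\]
By Cauchy's formula $|F_Y|\le(R-1)^{-|Y|}\sup|F(\s)|$, where $|\s_b|=R$ on $Y$
and $\s_b=0$ elsewhere.

Adding $V$ to the block $\cB\times\cB'$ of $K^W$ changes $B^W$ into $B^W+V$.
Moreover, $|M\log\det(\one-A^W)-Q^W|\le|W|$ by the walk estimates of Sec.~4.2.
Eqs.~(\ref{schur}) and (\ref{rest}) thus give
\beq
|F(\s)|\le e^{|Y|+|W|}\,|\det(K^W+V)|^M\;
e^{Q-Q^W}\prod_{x\in\cG\setminus W}|K_{x,\pi(x)}|^M .
\label{split}
\eeq
Let $\bu^W$ be the matrix of those link variables that occur in $K^W$. The last
two factors in Eq.~(\ref{split}) depend on $\bu^W$ only through the signs of
pairs, which drop out upon integration.

\subsection{Large Fields}

The matrix $\bu^W$ contains every link within distance 3 of $\cB$, and therefore
all witnesses. Consequently
\[
\Phi=\sum_{{\rm vertical\ links\ of\ }\bu^W}d(u)^2+\|\bu^W_\perp\|_2^2
+(\mbox{number of jumps})\ \ge\ c\,\delta^2n_b ,
\]
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The Gaussian exponent of these
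variables is $-NS_0$, with
\[
a^2S_0=\|\bu^W\|_2^2+(\eps^{-1}-1)\|\bu^W_\perp\|_2^2 .
\]
The following bound holds for every minor $\Delta$ of $K^W$ in which $j$ rows
and $j$ columns are deleted:
\beq
|\Delta|^Me^{-NS_0}\le C^{|W|}e^{2Mj}e^{-cN\Phi}.
\label{stab}
\eeq
It is proved in three steps.

{\it Minors as traces.} Let ${\bf v}$ be any complex matrix on the links, with
blocks $v_t$. For rows $I$ and columns $I'$, with time slices $I_t$ and $I'_t$,
the Laplace expansion reads
\[
\det(\one+{\bf v})_{I,I'}=\sum_{H\subset I\cap I'}\pm\prod_t
\det(v_t)_{I_t\setminus H_t,\;I'_{t+1}\setminus H_{t+1}} .
\]
Only terms with square blocks occur. The sign is a product over the points of
$H$, times a function of the block sizes, and these sizes are determined by
$|H_1|$. The sum is therefore $\Tr\prod_tO_t\Gamma(v_t)$, where $O_t$ has
elements $\pm1$ at the positions $(I'_t\setminus H_t,I_t\setminus H_t)$ and
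vanishes elsewhere. $O_t$ has norm 1 and rank at most $2^{|I_t|}$. Using the
smallest slice one obtains
\beq
|\det(\one+{\bf v})_{I,I'}|\le2^{|I|/\beta}\prod_t\|\Gamma(v_t)\| .
\label{minor}
\eeq
For $I\subset W$ the $M$th power of the prefactor is at most $2^{|W|}$, since
$\beta\ge M$.

{\it Large links.} The function $s^2/e-\log_+s^2$ is non-negative. It vanishes
only at $0$ and $\sqrt e$, and it is quadratic near these zeros and at infinity.
Hence
\[
\log_+s^2\le s^2/a^2-c_1d(s)^2+C/N ,
\]
where $c_1>0$ can be chosen below $(\eps^{-1}-1)/(2a^2)$. Mirsky's inequality
\cite{mirsky}, $\sum_i[s_i(v)-s_i(v')]^2\le\|v-v'\|_2^2$, applied to a matrix
$v$ and its diagonal part, gives
\[
\sum_id(s_i(v))^2\ge\tfrac12\sum_rd(v_{rr})^2-\|v_\perp\|_2^2 .
\]
The blocks of $\bu^W$ have at most $|W|$ non-zero singular values in total.
Eqs.~(\ref{norm}) and (\ref{minor}) with ${\bf v}=\bu^W$ now yield
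Eq.~(\ref{stab}) without the jumps in $\Phi$.

{\it Jumps.} Choose $0<\kappa\le1$ with $e^{4\kappa}\le1/\eps$. At a jump put
$\chi_x=e^\kappa$ if the large vertical link leaves $x$, and
$\chi_x=e^{-\kappa}$ if it enters $x$. Put $\chi_x=1$ elsewhere, and
${\bf v}=\chi^{-1}\bu^W\chi$. Every large vertical link at a jump is multiplied
by $e^{-\kappa}$ or $e^{-2\kappa}$, while the small ones remain $O(\delta)$.
Oblique links grow at most by $e^{2\kappa}$. Thus
\[
\|{\bf v}\|_2^2/a^2\le S_0-c\,(\mbox{number of jumps}).
\]
Each jump lies in $\cB$ and is both a row and a column of $K^W$. The
transformation therefore changes $\Delta$ at most by a factor $e^{2\kappa j}$.
Eq.~(\ref{minor}) now yields Eq.~(\ref{stab}) with only the jumps in $\Phi$. The
geometric mean of the two estimates proves Eq.~(\ref{stab}).

The Laplace expansion of $\det(K^W+V)$ in minors of $V$ gives
\[
|\det(K^W+V)|^Me^{-NS_0}\le C^{|W|}e^{-cN\Phi}
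\prod_{x\in\cB}\Big(1+e^2\sum_{x'}|V_{x,x'}|\Big)^M .
\]
The product is at most $e^{|W|}$ by Eq.~(\ref{vbound}). Half of the exponent
$cN\Phi$ is used to integrate over $\bu^W$. This compensates the Gaussian
normalization $O(\sqrt N)$ of each variable up to a constant. The other half
gives $e^{-cN^{1/5}n_b}$.

The other variables in Eq.~(\ref{split}) are integrated as in Sec.~4.2. They
give $e^\phi$ for each bond and time at a distance larger than 3 from $W$, and
bounded factors near $W$. All factors $C^{|W|}$ can be absorbed because
$\ell^4\ll N^{1/5}$. The result is
\beq
|Z(\om,Y)|\le e^{3\phi_*L^4}\Big({e\over R-1}\Big)^{|Y|}
\exp\big(-cN^{1/5}n_b-N^{-1/50}n_f/7\big).
\label{term}
\eeq
Here $n_f$ counts the frustrated bonds, in all time slices, at a distance larger
than 3 from $W$.

\subsection{Contours}

A cube is {\it excited} if it belongs to $Y$, is bad, touches a bad cube, or
contains an end of a frustrated bond. Take the excited cubes together with all
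cubes that touch them. The connected components of this set, equipped with the
restriction of $(\om,Y)$, are the {\it contours} $\gamma$. Their number of cubes
is $|\gamma|$. Cubes outside the contours and along their boundaries carry
ground patterns. Three properties will be used.

{\it (a) Factorization.} If $\s$ vanishes outside $Y$, every walk in
$\sum_j\s^{X_j}\theta_j$ or in $B^W+V$ stays in the excited cubes of one
contour. Thus $B^W+V$ has one block for each contour, and signs from reordering
disappear because $M$ is even. The integrand of $Z(\om,Y)$ is then the
factorized leading weight of Sec.~4.2, times one function for each contour. This
function includes the conditions for bad cubes and depends only on links within
a bounded distance of the excited cubes. Excited cubes of different contours are
at least $2\ell$ apart, so the integral factorizes. Since $\ell$ is even, a cube
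has the same weight in both checkerboards. Therefore
\[
Z(\om,Y)=e^{3\phi_*L^4}\prod_\gamma\rho(\gamma).
\]
The construction is invariant under translations by $\ell$. It is also invariant
under a spatial reflection in a face of the cubes, which exchanges the two
checkerboards.

{\it (b) Peierls bound.} For any $\tau$ one can choose $R$, and then $N_0$, such
that for $N\ge N_0$
\beq
\sum\Big|\prod_\gamma\rho(\gamma)\Big|\le e^{-\tau\sum_\gamma|\gamma|}.
\label{peierls}
\eeq
The sum runs over all $(\om,Y)$ whose contours occupy a given non-empty set.

To prove this, the factor $e^{-cN^{1/5}}$ of a bad cube in Eq.~(\ref{term}) is
shared with the 80 cubes around it. It dominates the $2^{\ell^3}+1$ choices of
$\om$ in each of them. In any other cube the pattern is determined by one value
$\nu_r$, the list of frustrated bonds and the values at their ends. A frustrated
bond persists for $\ell$ time steps and meets at most two cubes. The sum over
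non-empty lists is thus at most
\[
2\Big[\big(1+4e^{-\ell N^{-1/50}/14}\big)^{6\ell^3}-1\Big],
\]
which tends to zero as $N\to\infty$. Hence each excited cube contributes
$O(1/R)+o(1)$ and each other cube at most 2. At least $|\gamma|/81$ cubes of
$\gamma$ are excited, and there are at most $2^{|\gamma|}$ ways to select them.
This gives Eq.~(\ref{peierls}).

{\it (c) Particle conservation.} The rows belonging to a contour are its points,
and its columns are $\pi(\cG\cap\gamma)\cup(\cB'\cap\gamma)$. These two sets
differ only at boundary faces of constant time. The columns include the full
points just after an upper face and exclude the full points just after a lower
face. Each face carries a ground pattern, with $n_*\ell^3$ full points, and
upper and lower faces are equal in number. In particular, every block of $B^W+V$
is square.

\section{\bf Phases at Finite $N$}

\subsection{Summation of the Contours}

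This step follows Refs.~\cite{zahradnik,borgs}. The common factor
$e^{3\phi_*L^4}$ is omitted. A contour is {\it small} if its diameter is less
than $L/4$, and {\it large} otherwise. The {\it hull} of a small contour is
obtained by filling its holes. The exterior and each hole $I$ have a connected
boundary \cite{timar} and hence a definite ground pattern, $q$ and $q(I)$.

For a set $\Omega$ of cubes, let $Z_q(\Omega)$ be the sum of $\prod\rho$ over
configurations of small contours with exterior pattern $q$ whose hulls lie in
$\Omega$ and do not touch its complement. One sums inside the outermost contours
and iterates. This turns $Z_q(\Omega)$ into the partition function of a gas of
non-touching contours with exterior pattern $q$ and activities
\beq
\tilde\rho(\gamma)=\rho(\gamma)\prod_{{\rm holes}\ I}{Z_{q(I)}(I)\over Z_q(I)} .
\label{activity}
\eeq
The theorem of Koteck\'y and Preiss \cite{kp} is used in the following form.
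Suppose that the absolute activities with a given support add up to at most
$e^{-(\tau-1)|\gamma|}$, and that $\tau$ exceeds an absolute constant. Then
$\log Z_q(\Omega)$ is an absolutely convergent sum over clusters of contours,
and the clusters that touch or enclose a given cube contribute at most
$e^{-\tau/2}$ in absolute value. With translation invariance this implies
\beq
\log Z_q(\Omega)=f_q|\Omega|+O(e^{-\tau/2})|\partial\Omega|,\qquad
|f_q|\le e^{-\tau/2}.
\label{cluster}
\eeq

The hypothesis follows by induction on the size of the hull. Suppose it holds up
to size $m$, and set the activities of all larger hulls to zero. Then
Eq.~(\ref{cluster}) holds, and $f_q$ does not depend on $q$ because of the
reflection symmetry in (a). The truncation does not affect the holes of a
contour whose hull has size $m+1$. Thus the product in Eq.~(\ref{activity}) is
at most $e^{|\gamma|}$, and Eq.~(\ref{peierls}) completes the induction. Let
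$Z_*>0$ be the common value of $Z_q$ for the whole torus.

Now fix two cubes $b,b'$. In a given configuration let $\cD$ be the family of
contours that are large or whose hull contains $b$ or $b'$. No other contour
encloses a member of $\cD$. Replacing the hulls of the other contours by the
surrounding pattern leaves a configuration with contours $\cD$, so that
Eq.~(\ref{peierls}) applies to $\cD$.

At fixed $\cD\ne\emptyset$ the other contours add up to a product of factors
$Z_q(\Omega)$ over the components $\Omega$ of the complement of $\cD$. Their
hulls must avoid $b$ and $b'$, which changes the logarithm by $O(e^{-\tau/2})$.
By Eq.~(\ref{cluster}), all families $\cD$ with given supports therefore
contribute at most
\beq
2Z_*\prod_{\gamma\in\cD}e^{-(\tau-1)|\gamma|}
\label{family}
\eeq
in absolute value. There are at most $C_0^m$ connected sets of $m$ cubes that
contain or enclose a given cube, where $C_0$ is an absolute constant. A large
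contour has at least $L/(4\ell)$ cubes. For large $\tau$ and $L$ it follows that
the non-empty families contribute at most $Ce^{-\tau}Z_*$, and those with a
large contour at most $e^{-2L/\ell}Z_*$. The configurations without large
contours give $Z_*$ for each ground pattern. Hence $Z\ge Z_*/2$.

\subsection{\bf Results for the NCB}

\no
{\bf Theorem 2.} {\it For every $0<J<6/7$ there is an $N_0$ with the following
property. Let $N\ge N_0$, and let $L=\beta$ be a sufficiently large multiple of
$\ell=2\lceil N^{1/40}\rceil$. Let $\z$ be any fugacity with
$|\log(\z/\z_\pm)|\ge N^{-51/50}$ for both values in Eq.~(\ref{zpm}). Put
$n_*=0$ for $\z<\z_-$, $n_*=1/2$ for $\z_-<\z<\z_+$ and $n_*=1$ for $\z>\z_+$.

\no
1. The gas is incompressible: $\hat n=n_*$ with probability at least
$1-e^{-L/\ell}$.

\no
2. There is no condensate of bosons or of on-site clusters of bosons. For
$1\le k\le N$,
\[
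|G_k(r,r')|\le C_{N,J}\,e^{-|r-r'|/\ell}.
\]

\no
3. For $\z_-<\z<\z_+$ there is checkerboard long-range order. For all $r\ne r'$,
\[
\big\langle(\hat n_r-\tfrac12)(\hat n_{r'}-\tfrac12)\big\rangle
=\pm\tfrac14+o(1),
\]
with the upper sign if $r$ and $r'$ are on the same sublattice and the lower
sign otherwise. The error vanishes for $N\to\infty$, uniformly in $L$, $\z$, $r$
and $r'$.}

\medskip
\no
{\it Density.} Multiply all links between $t=0$ and $t=1$ by a phase $z$. This
changes $Z$ into $Z(z)=Z\langle z^{M\cN\hat n}\rangle$. The estimates of Sec.~4
use only moduli, and the weights of non-winding closed walks do not change. In
particular $Q$ does not change. Hence all estimates remain valid.

Near a small contour the phase is produced by a transformation
$K\to\chi^{-1}K\chi$, where $\chi$ depends only on time and changes from 1 to
$z$ after $t=0$. The part of $\det K_0\det(B^W+V)$ belonging to the contour is
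multiplied by $\prod_{\rm columns}\chi/\prod_{\rm rows}\chi$. By (c) this is
$z^{n_*\ell^3}$ for each cube of the contour that meets $t=0$, the same factor
as for a cube in a ground pattern. After $z^{M\cN n_*}$ is extracted, the
weights of all small contours are thus independent of $z$. Therefore
\[
\big|z^{-M\cN n_*}Z(z)/Z-1\big|\le4e^{-2L/\ell}.
\]
The average over the phase $z$ gives statement 1.

\medskip
\no
{\it Off-diagonal correlations.} In Eq.~(\ref{odlro}) choose $t$ in the middle
of a layer of cubes. The cubes $b\ni x$ and $b'\ni x'$ are declared bad for
every field, so that $x\in\cB$ and $x'\in\cB'$. Then $\Delta_{x,x'}$ is given by
Eq.~(\ref{schur}) with the corresponding minor of $B$, and $2k$ of the
determinants of $B^W+V$ in Eq.~(\ref{F}) become minors. These are covered by
Eq.~(\ref{stab}) with $j$ increased by one. Together with the possible absence
of witnesses in $b$ and $b'$, this multiplies Eq.~(\ref{family}) by a constant
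$C_{N,J}$.

All blocks are square by (c). The minor therefore vanishes unless $x$ and $x'$
belong to the same contour, and such a contour has at least $|r-r'|/\ell$ cubes.
Summation of Eq.~(\ref{family}) gives statement 2.

\medskip
\no
{\it Checkerboard order.} The integrand of Eq.~(\ref{part}) defines a
probability distribution of $\bu$, with average $\langle...\rangle_u$. The
values of $\om$ on $b$ and $b'$ are determined by $\cD$ if $\cD\ne\emptyset$.
For $\cD=\emptyset$ both cubes are good and have the same ground pattern. By
Sec.~5.1 the latter property fails with probability at most $Ce^{-\tau}$.

Let $y_x$ be the sum of $u^2/(\z w)$ over the seven links leaving $x$. In a good
cube $y_x=\nu_x+O(\delta)$. If a polynomial $f$ is homogeneous of degree $m$ in
these seven variables, radial integration gives
\[
\E[(My_x)^jf]=(m+7)(m+9)\cdots(m+5+2j)\,\E f .
\]
The part of $(\det K)^M$ of degree $m$ is the contribution of states with $m$
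fermions at $x$. Hence $\langle y_x^4\rangle_u\le(1+13/M)^4$, and for different
points at equal times
\[
\big\langle(\hat n_r-\tfrac12)(\hat n_{r'}-\tfrac12)\big\rangle
=\big\langle(y_x-\tfrac7M-\tfrac12)(y_{x'}-\tfrac7M-\tfrac12)\big\rangle_u
=\pm\tfrac14+O(\delta+e^{-\tau/2}).
\]
H\"older's inequality was used on the exceptional event. Since $\tau$ can be
taken arbitrarily large as $N\to\infty$, statement 3 follows.

\medskip
\no
{\it Other fugacities.} It remains to remove the restriction $|\mu|\le6h+1$. The
probability of $\hat n=0$ decreases with $\z$, and that of $\hat n=1$ increases
with $\z$. Thus statement 1 extends to all smaller and all larger fugacities.
The operator in Eq.~(\ref{odlro}) has norm 1, conserves $\hat n$ and annihilates
both the empty and the full lattice. In these regions it follows that
$|G_k|\le e^{-L/\ell}$. This completes the proof of Theorem 2.

\section{Conclusions}

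The effective action of the NCB has been minimized over all matrix fields. At
$N=\infty$ there is only a first-order transition from the empty to the full
lattice, at $\z=e/\max(1-J,J/6)$.

The main result is the phase diagram at large finite $N$ for $0<J<6/7$. It
contains an {\it empty phase}, a {\it checkerboard solid} and a {\it Mott
insulator}, with densities exactly 0, $1/2$ and 1. None of them is a BEC. Up to
errors $o(1)$ for $N\to\infty$, the solid occupies the interval
\[
3\log\Big[1-{J^2\over36(1-J)^2}\Big]
<N\log{\z(1-J)\over e}+{1\over2}\log2<0 .
\]
Theorem 2 leaves open two intervals around $\z_\pm$, whose width is a vanishing
fraction of that of the solid. Any further phase, including a condensate, must
lie there. The value of $N_0$ has not been estimated, and no claim is made about
the phases at $N=1$. For $J\ge6/7$ only Theorem 1 applies.

\end{document}
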